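\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\w}{\omega}
\newcommand{\GSM}{\mathcal{GSM}}
\newcommand{\GSR}{\mathcal{GSR}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\oD}{\overline{D}}
\newcommand{\ou}{\overline{u}}

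\begin{document}
\title{Representation Formula and spherical series for generalized partial-slice monogenic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu and Sabadini proved a Representation Formula for generalized partial-slice monogenic functions on partially symmetric slice domains. They left open the existence of a series expansion, valid in Euclidean open sets, around an arbitrary point. We give a topological condition on an open set which is necessary and sufficient for the Representation Formula. On every slice domain we also determine all the relations among the values of these functions at finitely many points. We then solve the expansion problem by a series of explicit polynomials, which converges as an iterated series in the largest Cassini body contained in a partially symmetric slice domain. Finally we show that, unlike in the slice monogenic case, no expansion graded by the order of vanishing can converge in all Cassini bodies.
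\end{abstract}
{\bf Keywords:}\quad Clifford algebras; partial-slice monogenic functions; Representation Formula; Riemann domains; spherical series\\
{\bf MSC (2020):}\quad Primary: 30G35; Secondary: 31B05, 32D26

\section{Introduction}

In 2023, Xu and Sabadini \cite{XS} introduced generalized partial-slice monogenic functions of type $(p,q)$. They are monogenic functions when $q=1$ and slice monogenic functions when $p=0$. The global results of their theory rest on the Representation Formula \cite[Theorem 3.14]{XS}, which recovers a function on a sphere $\bx_p+r\Sp$ from two of its values. It is proved on slice domains which are partially symmetric. A symmetry assumption is also made in the wider theory of $T$-regular functions \cite{GhS-T}.

For quaternionic slice regular functions the role of symmetry has been studied at length. The formula was proved on symmetric slice domains in 2009 \cite{CGSS}. In 2018, Dou and Ren \cite{DR} showed that it can fail on other slice domains. Versions along paths are given in \cite{DR,DRS}. In 2020, Gentili and Stoppato \cite{GeS} proved a local formula on all slice domains and a global one on the so-called simple domains. In 2023, Ghiloni and Stoppato \cite{GhS} obtained a semi-global formula on \emph{speared} domains and a global one on \emph{hinged} domains, the widest sufficient condition known to us. In 2026, Dou, Ren, Zhu and Yang \cite{DRZY} studied octonionic slice Fueter-regular functions on arbitrary domains. They found an equivalence relation on whose classes the stem is constant, and whose quotient is a Riemann domain. These results give conditions under which the formula holds. Our first aim is a condition which is also necessary, for all $(p,q)$.

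Our second aim concerns series. The Taylor series of \cite[Theorem 3.28]{XS}, like the recent ones in \cite{HSX}, is centered on $\R^{p+1}$. Whether there is an expansion centered at an arbitrary point and valid in Euclidean open sets is posed as an open problem in \cite[Remark 3.29]{XS}. For $p=0$ the answer is the spherical series of Stoppato \cite{St}, extended to alternative algebras by Ghiloni and Perotti \cite{GP}. It is built from powers of a quadratic polynomial, and has no direct analog for $p\ge1$, where products do not preserve monogenicity.

The contents are as follows. Section 2 fixes the notation and states the results that we quote.

In Section 3, we prove that the Representation Formula holds for all functions on an open set if and only if the set is \emph{linked} (Theorem \ref{main}). Linkedness is a purely topological property, modeled on the hinged points of \cite{GhS}. The proof identifies the functions on any speared set with the monogenic stem functions on a Riemann domain (Theorem \ref{structure}). Runge approximation on that domain then shows that the Representation Formulas between linked points are the only relations among finitely many values (Theorem \ref{interpolation}). The arguments apply to quaternionic slice regular functions as well.

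In Section 4, we solve the problem of \cite[Remark 3.29]{XS}. Theorem \ref{spherical} gives a unique expansion in explicit polynomials, with explicit coefficients. It converges as an iterated series in the whole Cassini body on which the function is given, and in any order near the sphere through the center. It is available at every point of every slice domain (Corollary \ref{everywhere}).

In Section 5, we ask whether the iterated series can be replaced by a single series graded by the order of vanishing, as it can for $p=0$. Theorem \ref{nogo} shows that for $p\geq1$ this is impossible, whatever polynomials or entire functions are used.

\section{Preliminaries}

\subsection{Generalized partial-slice monogenic functions}

Let $p\ge0$ and $q\ge2$. (For $q=1$ the Representation Formula is empty.) Let $\A=\R_{p+q}$ be the real Clifford algebra with generators $e_1,\dots,e_{p+q}$, where $e_ie_j+e_je_i=-2\delta_{ij}$, and let $e_0=1$. Points of $\R^{p+q+1}$ are paravectors
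$$\bx=\bx_p+\underline{\bx}_q=\bx_p+r\w,\qquad \bx_p=\sum_{i=0}^px_ie_i,\quad \w\in\Sp,$$
where $\Sp$ is the unit sphere of the span of $e_{p+1},\dots,e_{p+q}$. We put $[\bx]=\bx_p+r\Sp$. For $z=(\bx_p,r)\in\R^{p+2}$ we write $z_\w=\bx_p+r\w$ and $z_\diamond=(\bx_p,-r)$. Set
$$D=\sum_{i=0}^pe_i\partial_{x_i},\qquad \oD=\sum_{i=0}^p\overline{e_i}\partial_{x_i},\qquad D_\w=D+\w\partial_r .$$
Then $D\w=\w\oD$, and $\w u=\ou\w$ for $u\in\R^{p+1}$. The operator $D_\w$ is elliptic. Its null solutions are harmonic, hence real analytic.

For an open set $\Omega\subseteq\R^{p+q+1}$ let $\Omega_\w=\{z\in\R^{p+2}:z_\w\in\Omega\}$. A function $f:\Omega\to\A$ is \emph{generalized partial-slice monogenic}, written $f\in\GSM(\Omega)$, if for every $\w\in\Sp$ the function $z\mapsto f(z_\w)$ is of class $C^1$ and in the kernel of $D_\w$ on $\Omega_\w$. A domain $\Omega$ is a \emph{slice domain} if it meets $\R^{p+1}$ and all the $\Omega_\w$ are connected. The \emph{completion} of $\Omega$ is $\widetilde\Omega=\bigcup_{\bx\in\Omega}[\bx]$, and $\Omega$ is \emph{p-symmetric} if $\widetilde\Omega=\Omega$.

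\subsection{Stem functions}

For a pair $F=(F_1,F_2)$ of $\A$-valued $C^1$ functions we have
\begin{equation}\label{split}
D_\w(F_1+\w F_2)=(DF_1-\partial_rF_2)+\w(\oD F_2+\partial_rF_1).
\end{equation}
We call $F$ \emph{monogenic} if both brackets on the right vanish.

\begin{lemma}\label{two}
Let $\w_1\ne\w_2$ in $\Sp$, and let $G_1,G_2$ be $C^1$ on an open subset of $\R^{p+2}$. There is a unique pair $F$ with $G_i=F_1+\w_iF_2$ for $i=1,2$. It is monogenic if and only if $D_{\w_1}G_1=D_{\w_2}G_2=0$.
\end{lemma}
\begin{proof}
Since $\w_1-\w_2$ is invertible, the map $(a,c)\mapsto(a+\w_1c,a+\w_2c)$ is a bijection of $\A^2$. Apply this to $F$ and to the two brackets in \eqref{split}.
\end{proof}

Let $V\subseteq\R^{p+2}$ be open and invariant under $\diamond$. A \emph{monogenic stem} on $V$ is a monogenic pair with $F_1$ even and $F_2$ odd under $\diamond$. It induces the function $f(z_\w)=F_1(z)+\w F_2(z)$ on $U=\{z_\w:z\in V,\ \w\in\Sp\}$. These functions form the subspace $\GSR(U)$ of $\GSM(U)$. Fix $\eta\in\Sp$. By Lemma \ref{two} with $\w_1=-\w_2=\eta$, the map $F\mapsto G=F_1+\eta F_2$ is a bijection from the monogenic stems onto the null solutions of $D_\eta$ on $V$. Its inverse is described by
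\begin{equation}\label{ext}
f(z_\w)=\tfrac12(1-\w\eta)G(z)+\tfrac12(1+\w\eta)G(z_\diamond).
\end{equation}

\begin{theorem}[{\cite[Theorems 3.14, 4.2 and 4.5]{XS}}]\label{known}
If $\Omega$ is a p-symmetric slice domain, then $\GSM(\Omega)=\GSR(\Omega)$. Hence every $f\in\GSM(\Omega)$ satisfies, for $z\in\Omega_\w$ and $\w_1\ne\w_2$,
\begin{equation}\label{RF}
f(z_\w)=(\w-\w_2)(\w_1-\w_2)^{-1}f(z_{\w_1})-(\w-\w_1)(\w_1-\w_2)^{-1}f(z_{\w_2}).
\end{equation}
\end{theorem}

Formula \eqref{RF} says exactly that $f(z_\w)=a+\w c$, where $(a,c)$ solves $a+\w_ic=f(z_{\w_i})$ for $i=1,2$. On an arbitrary open set, we say that $f$ \emph{satisfies the Representation Formula} if \eqref{RF} holds whenever $r>0$ and the three points lie in the set.

\subsection{Runge approximation}

We use the following theorem of Lax and Malgrange, see \cite[Section 3.10]{Na}.

\begin{theorem}\label{runge}
Let $Y$ be a connected oriented real analytic manifold, and let $P$ be an elliptic square system on $Y$ with real analytic coefficients. Let $O\subseteq Y$ be an open set such that $Y\setminus O$ has no compact component. Then every null solution of $P$ on $O$ is a locally uniform limit on $O$ of null solutions on $Y$.
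\end{theorem}

\section{The Representation Formula on arbitrary open sets}

Let $\Hs=\R^{p+1}\times[0,\infty)$. For an open set $\Omega\subseteq\R^{p+q+1}$ put
$$\Omega^+_\w=\Omega_\w\cap\Hs,\qquad \Sp_z=\{\w\in\Sp:z_\w\in\Omega\},\qquad \widehat\Omega=\{(z,\w)\in\Hs\times\Sp:z_\w\in\Omega\}.$$
The set $\widehat\Omega$ is open in $\Hs\times\Sp$.

\begin{definition}\label{linked}
Following \cite{GhS}, $\Omega$ is \emph{speared} if every component of every $\Omega_\w^+$ meets $\partial\Hs$. Let $\sim$ be the smallest equivalence relation on $\widehat\Omega$ such that:
\begin{itemize}
\item[(L1)] $(z,\w)\sim(z,\eta)$ if $\w$ and $\eta$ lie in the same component of $\Sp_z$;
\item[(L2)] if $(z,\w)\sim(z,\eta)$, and $z'$ lies in the component of $\Omega^+_\w\cap\Omega^+_\eta$ containing $z$, then $(z',\w)\sim(z',\eta)$.
\end{itemize}
Points $z_\w,z_\eta$ with $(z,\w)\sim(z,\eta)$ are called \emph{linked}. The set $\Omega$ is \emph{linked} if it is speared and, for every $\bx\in\Omega$, all points of $[\bx]\cap\Omega$ are linked.
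\end{definition}

By minimality, only pairs with the same $z$ are equivalent. If $z\in\partial\Hs$, all pairs $(z,\w)$ in $\widehat\Omega$ are equivalent, because $\Sp$ is connected. A component of $\Omega^+_\w$ which misses $\partial\Hs$ is open and closed in $\Omega_\w$. Hence \emph{every slice domain is speared}.

The next lemma adapts the local extension argument of \cite{GeS,GhS}.

\begin{lemma}\label{local}
Let $\Omega$ be speared, $f\in\GSM(\Omega)$ and $(z,\w)\in\widehat\Omega$. There are an open neighborhood $W\times O$ of $(z,\w)$ in $\widehat\Omega$ and a monogenic stem $F$ on $W\cup W_\diamond$ such that
\begin{equation}\label{loc}
f(z'_\eta)=F_1(z')+\eta F_2(z'),\qquad (z',\eta)\in W\times O.
\end{equation}
The germ of $F$ at $z$ depends only on $f$ and on the class of $(z,\w)$.
\end{lemma}
\begin{proof}
Join $z$ to a point $z^0\in\partial\Hs$ by a path in $\Omega_\w^+$. By compactness, there are a connected open neighborhood $W$ of the path in $\Hs$ and an open neighborhood $O$ of $\w$ with $W\times O\subseteq\widehat\Omega$. Since $q\ge2$, we can choose $\w_1\neq\w_2$ in $O$. Lemma \ref{two}, applied to $G_i(z')=f(z'_{\w_i})$, gives a monogenic pair $F$ near $W$.

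Each point of $W\cap\partial\Hs$ is the center of a ball contained in $\Omega$. On this ball $f$ is induced by a monogenic stem, by Theorem \ref{known}. By the uniqueness in Lemma \ref{two}, that stem equals $F$ near the center. Therefore $F|_W$ extends by parity to a monogenic stem on $W\cup W_\diamond$. For $\eta\in O$, the two sides of \eqref{loc} are real analytic near the connected set $W$ and agree near $z^0$. So they agree on $W$.

By Lemma \ref{two}, formula \eqref{loc} determines the germ of $F$ at $z$. Denote it by $F^{z,\w}$. It is locally constant in $\w$. For fixed $\w$, these are the germs of a single real analytic function on $\Omega_\w^+$. Thus the equivalence relation ``same $z$ and same germ'' satisfies (L1), and it satisfies (L2) by analytic continuation. Hence it contains $\sim$.
\end{proof}

Give $X=\widehat\Omega/\!\sim$ the quotient topology. Write $[z,\w]$ for the class of $(z,\w)$, and set $\pi[z,\w]=z$ and $\sigma_\w(z)=[z,\w]$. For a related quotient see \cite{DRZY}.

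\begin{lemma}\label{manifold}
The space $X$ is Hausdorff and second countable, and $\pi:X\to\Hs$ is a local homeomorphism with local inverses $\sigma_\w$.
\end{lemma}
\begin{proof}
The maps $\pi$ and $\sigma_\w$ are continuous, and $\pi\circ\sigma_\w$ is the identity. Let $W\subseteq\Omega_\w^+$ be open, and suppose that $z\in W$ and $(z,\eta)\sim(z,\w)$. Choose a neighborhood $W'\times O\subseteq\widehat\Omega$ of $(z,\eta)$ with $W'\subseteq W$ and with $W',O$ connected. For $(z',\eta')\in W'\times O$, rules (L1) and (L2) give $(z',\eta')\sim(z',\eta)\sim(z',\w)$. So $\sigma_\w(W)$ has open preimage in $\widehat\Omega$, and $\sigma_\w$ is an open embedding. Since $\widehat\Omega$ is Lindel\"of, countably many of these embeddings cover $X$.

Classes over different points are separated by $\pi$. If $[z,\w]\neq[z,\eta]$, take a connected open neighborhood $W\subseteq\Omega^+_\w\cap\Omega^+_\eta$ of $z$. By (L2), $\sigma_\w(W)$ and $\sigma_\eta(W)$ are disjoint.
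\end{proof}

Let $Y$ be the double of $X$ along $\partial X=\pi^{-1}(\partial\Hs)$, and let $\xi\mapsto\xi_\diamond$ exchange the two copies. Setting $\pi(\xi_\diamond)=\pi(\xi)_\diamond$, we obtain a local homeomorphism $\pi:Y\to\R^{p+2}$. It makes $Y$ an oriented real analytic manifold on which $D_\eta$ and monogenic stems are defined. As in Section 2, $F\mapsto F_1+\eta F_2$ is a bijection from the monogenic stems on $Y$ onto the null solutions of $D_\eta$ on $Y$.

\begin{theorem}[Structure theorem]\label{structure}
Let $\Omega$ be speared. The formula
\begin{equation}\label{induce}
f(z_\w)=F_1([z,\w])+\w F_2([z,\w]),\qquad (z,\w)\in\widehat\Omega,
\end{equation}
defines an isomorphism of right $\A$-modules from the monogenic stems on $Y$ onto $\GSM(\Omega)$.
\end{theorem}
\begin{proof}
Let $F$ be a monogenic stem on $Y$. The function $f$ is well defined, because $F_2=0$ on $\partial X$ and $\pi$ is injective there. Define $s:\Omega_\w\to Y$ by $s(z)=\sigma_\w(z)$ for $r\ge0$ and $s(z)=\sigma_{-\w}(z_\diamond)_\diamond$ for $r\le0$. This is a continuous section of $\pi$. By parity, $f(z_\w)=(F_1+\w F_2)(s(z))$ on all of $\Omega_\w$. So $f\in\GSM(\Omega)$ by \eqref{split}.

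If $f=0$, then $F_1([z,\w])+\eta F_2([z,\w])=0$ for all $\eta$ near $\w$, and so $F=0$. Conversely, given $f\in\GSM(\Omega)$, put $F([z,\w])=F^{z,\w}(z)$ and extend by parity. By Lemma \ref{local} this is a well defined monogenic stem on $Y$, and it induces $f$.
\end{proof}

\begin{theorem}[Interpolation]\label{interpolation}
Let $\Omega$ be speared and let $E\subset\Omega$ be finite. A function $E\to\A$ extends to an element of $\GSM(\Omega)$ if and only if it satisfies \eqref{RF} for every triple of distinct, mutually linked points of $E$. In particular, \eqref{RF} holds at three given distinct points for all $f\in\GSM(\Omega)$ if and only if these points are mutually linked.
\end{theorem}
\begin{proof}
The condition is necessary by \eqref{induce}. For the converse, we first show that null solutions of $D_\eta$ on $Y$ take arbitrary values at finitely many distinct points.

We may work on one component $Y_0$ of $Y$. It is not compact, because $\pi$ is an open map into $\R^{p+2}$. Surround the points by small coordinate balls with disjoint compact closures. Since $\dim Y_0\ge2$, the complement of these balls is connected, and it is not compact. Functions which are constant on each ball are null solutions of $D_\eta$. By Theorem \ref{runge}, evaluation of the global null solutions at the given points has dense range. The range is a subspace of a finite-dimensional space, so evaluation is onto.

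For $\xi\in X\setminus\partial X$, the values of $F_1+\eta F_2$ at $\xi$ and $\xi_\diamond$ are $F_1(\xi)\pm\eta F_2(\xi)$. Hence a monogenic stem on $Y$ can be prescribed at finitely many points of $X$, subject only to $F_2=0$ on $\partial X$.

Now divide $E$ into classes of linked points. By hypothesis, on the class corresponding to $\xi\in X$ the given function has the form $z_\w\mapsto a_\xi+\w c_\xi$. We take $c_\xi=0$ if the class is a single point, as happens when $\xi\in\partial X$. A stem with $F(\xi)=(a_\xi,c_\xi)$ for all these $\xi$ induces the required extension.

Finally, at three distinct points which are not mutually linked, the values $1,0,0$ can be attained, and they violate \eqref{RF}.
\end{proof}

\begin{theorem}[Representation Formula]\label{main}
For an open set $\Omega\subseteq\R^{p+q+1}$ the following are equivalent:
\begin{itemize}
\item[(i)] every $f\in\GSM(\Omega)$ satisfies the Representation Formula;
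\item[(ii)] $\Omega$ is linked;
\item[(iii)] $\Omega$ is speared and every $f\in\GSM(\Omega)$ extends to an element of $\GSM(\widetilde\Omega)$.
\end{itemize}
\end{theorem}
\begin{proof}
Assume (ii). Then $\pi$ is injective and identifies $Y$ with an open subset of $\R^{p+2}$. By Theorem \ref{structure}, every $f\in\GSM(\Omega)$ is the restriction of an element of $\GSR(\widetilde\Omega)$. This gives (i) and (iii).

Assume (iii). Since $\widetilde\Omega^+_\w=\bigcup_\eta\Omega^+_\eta$, the set $\widetilde\Omega$ is speared, and it is linked by (L1). Applying what we have just proved to $\widetilde\Omega$, we get (i).

Assume (i). Suppose that a component $Z$ of some $\Omega_\w^+$ misses $\partial\Hs$. The set $\{z_\w:z\in Z\}$ is open and closed in its slice and meets no other slice. So its characteristic function belongs to $\GSM(\Omega)$. This function violates \eqref{RF} for $z\in Z$ and distinct $\w_1,\w_2\in\Sp_z\setminus\{\w\}$. Hence $\Omega$ is speared. Given two distinct points of $[\bx]\cap\Omega$, this relatively open set contains a third one. By Theorem \ref{interpolation} the three points are mutually linked, and (ii) follows.
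\end{proof}

\begin{example}
A speared set is linked if all the sets $\Sp_z$ are connected. It is also linked if every component of every $\Omega_\w^+\cap\Omega_\eta^+$ meets $\partial\Hs$. Thus the Representation Formula holds on every open set which is star-shaped with respect to a point of $\R^{p+1}$.
\end{example}

\begin{example}
This is a variant of the counterexample in \cite{DR}. Let $t(\w)=\langle\w,e_{p+1}\rangle$ and
$$\Omega=\R^{p+q+1}\setminus\{\bx_p+r\w:\ r\ge1,\ x_0=(r-1)t(\w)\}.$$
This is a slice domain. In the variable $\zeta=x_0+ir$, each $\Omega_\w^+$ is the product of $\R^p$ and a half-plane slit along a ray issuing from $i$. Let $h_\w$ be the branch of $\log(1+\zeta^2)$ on the slit half-plane which is real on $\R$. Then $f(z_\w)=\operatorname{Re}h_\w(\zeta)+\w\operatorname{Im}h_\w(\zeta)$ belongs to $\GSM(\Omega)$. We have $f(2\w)=\log3\mp\pi\w$ for $\pm t(\w)>0$. So the two hemispheres are not linked, and for every $p\ge0$ and $q\ge2$ there are slice domains which are not linked.
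\end{example}

\begin{remark}
Apart from Theorem \ref{runge}, we have used only Lemma \ref{two}, Theorem \ref{known} for balls, and the fact that $\Sp$ is a sphere of positive dimension. So the results of this section hold, with the same proofs, for quaternionic slice regular functions. In that setting every hinged domain is linked, by the Global Representation Formula of \cite{GhS} and Theorem \ref{main}. No class of domains with this formula is larger than the class of linked ones.
\end{remark}

\section{Spherical series}

From now on $p\ge1$. For $p=0$ see \cite{St,GP}. Fix a center $\by=\by_p+b\eta$ with $b>0$ and $\eta\in\Sp$. Put $d=p+1$, $u=\bx_p-\by_p$, $\rho=|u|$, and
$$\delta=|(r+i\rho)^2-b^2|^{1/2}=\big((\rho^2+(r-b)^2)(\rho^2+(r+b)^2)\big)^{1/4}.$$
For $0<R\le\infty$ define the \emph{Cassini body}, its slice, and the Cassini oval by
$$U_R=\{\bx:\delta<R\},\qquad V_R=\{(u,r):\delta<R\},\qquad C_R=\{\zeta\in\C:|\zeta^2-b^2|<R^2\}.$$
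The sets $U_R$ form a basis of Euclidean neighborhoods of $[\by]$. Since $\delta$ increases with $\rho$,
\begin{equation}\label{mono}
|(r+i\rho t)^2-b^2|\le\delta^2,\qquad -1\le t\le1 .
\end{equation}
A series converges \emph{normally} if, on each compact set, the sup norms of its terms are summable. The letter $C$ denotes constants independent of the indices $j,k,n$.

\subsection{The polynomials}

Let $\cP_k$ be the space of $\A$-valued homogeneous polynomials of degree $k$ in $u$. Let $\cM_k$ and $\cN_k$ be the kernels of $D$ and $\oD$ in $\cP_k$, so that $\eta\cM_k=\cN_k$. We use the Fischer decompositions (see \cite{DSS})
\begin{equation}\label{fischer}
\cP_k=\cM_k\oplus\ou\,\cP_{k-1}=\cN_k\oplus u\,\cP_{k-1}.
\end{equation}
The relation $\overline{e_i}u+\ou e_i=2u_i$ and its analog $e_i\ou+u\overline{e_i}=2u_i$ give
\begin{equation}\label{euler}
\oD(uM)=(d+2k)M,\qquad D(\ou N)=(d+2k)N\qquad(M\in\cM_k,\ N\in\cN_k).
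\end{equation}
Hence a harmonic $h\in\cP_k$ with $k\geq1$ splits as $h=M+\ou N$, where $N=Dh/(d+2k-2)\in\cN_{k-1}$ and $M\in\cM_k$. Both summands are harmonic. They are orthogonal in $L^2(S^{d-1})$, since $\int_{S^{d-1}}\overline NuM\,dS=0$ by Cauchy's theorem. Recall also that a spherical harmonic $h$ of degree $k$ satisfies $\|h\|_\infty\le C(k+1)^d\|h\|_2$, see \cite[Chapter 5]{ABR}.

Let $A,B$ be real smooth functions of $(\rho^2,r)$ and let $M\in\cM_k$. By \eqref{euler},
\begin{equation}\label{vekua}
D_\eta\big((A+\eta uB)M\big)=\Big(\frac{A_\rho}{\rho}-B_r\Big)uM+\eta\big(A_r+\rho B_\rho+(d+2k)B\big)M .
\end{equation}
Let $\mu_k$ be the probability measure on $[-1,1]$ proportional to $(1-t^2)^{k+(d-3)/2}dt$. With $\nu=d+2k$ we have
\begin{equation}\label{parts}
\int t\varphi\,d\mu_k=\frac1\nu\int\varphi'\,d\mu_{k+1},\qquad d\mu_{k+1}=\frac{\nu}{\nu-1}(1-t^2)\,d\mu_k .
\end{equation}
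Let $g$ be holomorphic on $C_R$ and real on the real axis. By \eqref{mono} we can define, on $V_R$, the real analytic and real valued functions
$$A_k[g]=\int g(r+i\rho t)\,d\mu_k(t),\qquad B_k[g]=-\frac1{d+2k}\int g'(r+i\rho t)\,d\mu_{k+1}(t).$$
By \eqref{parts}, the functions $A=A_k[g]$ and $B=B_k[g]$ satisfy $\rho B=i\int t\,g(r+i\rho t)\,d\mu_k$. It follows that $A_\rho=\rho B_r$ and
$$(\rho B)_\rho+(\nu-1)B=-\int t^2g'\,d\mu_k-\int(1-t^2)g'\,d\mu_k=-A_r .$$
So the right-hand side of \eqref{vekua} vanishes.

Now let $m:C_R\to\cM_k\otimes\C$ be holomorphic and real on the real axis. Applying the above to its coordinates in a real basis of $\cM_k$, we see that
\begin{equation}\label{K}
\cK_k[m]:=A_k[m]+\eta uB_k[m]=\int\Big(1+it\,\frac{\eta u}{\rho}\Big)m(r+i\rho t)(u)\,d\mu_k(t)
\end{equation}
is a null solution of $D_\eta$ on $V_R$. This is the classical construction of axial monogenic functions from their data on the axis, see \cite{CS,DSS}.

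\begin{definition}
For $j,k\ge0$ let $g_j(\zeta)=(b^2-\zeta^2)^j$ and
$$\Phi_{k,j}(\bx)=A_k[g_j]+\w uB_k[g_j],\qquad \Psi_{k,j}(\bx)=\w A_k[\zeta g_j]-\ou B_k[\zeta g_j].$$
\end{definition}

As a function of $r$, $A_k[g]$ has the parity of $g$ and $B_k[g]$ has the opposite parity. Hence $\Phi_{k,j}$ and $\Psi_{k,j}$ are polynomials in $\bx$, and they depend only on $[\by]$. For instance,
$$\Phi_{k,0}=1,\qquad \Psi_{k,0}=\underline{\bx}_q+\frac{\ou}{d+2k},\qquad \Phi_{k,1}=b^2-r^2+\frac{\rho^2+2\underline{\bx}_qu}{d+2k}.$$
For $M\in\cM_k$ and $N\in\cN_k$, the restriction of $\Phi_{k,j}M+\Psi_{k,j}N$ to the slice of $\eta$ is
\begin{equation}\label{restr}
\cK_k\big[g_j(\zeta)(M+\zeta\eta N)\big].
\end{equation}
This holds for every $\eta\in\Sp$, so $\Phi_{k,j}M+\Psi_{k,j}N\in\GSM(\R^{p+q+1})$.

\subsection{The expansion}

\begin{theorem}[Spherical series]\label{spherical}
Let $f\in\GSR(U_R)$, with stem $F$. There are unique $M_{k,j}\in\cM_k$ and $N_{k,j}\in\cN_k$ such that
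\begin{equation}\label{series}
f=\sum_{k=0}^\infty\Big(\sum_{j=0}^\infty f_{k,j}\Big),\qquad f_{k,j}(\bx)=\Phi_{k,j}(\bx)M_{k,j}(u)+\Psi_{k,j}(\bx)N_{k,j}(u),
\end{equation}
where the inner and the outer series converge normally in $U_R$. Moreover:
\begin{itemize}
\item[(i)] For each $R_1<R$ there is $C\geq1$ such that $|f_{k,j}|\le C^{k+1}\rho^k(\delta/R_1)^{2j}$ on $U_{R_1}$. So the double series converges normally, in any order, in the Euclidean neighborhood $U_{R_1}\cap\{\rho<1/C\}$ of $[\by]$.
\item[(ii)] If $J_K/K\to\infty$, the polynomials $\sum_{k\le K}\sum_{j\le J_K}f_{k,j}$ converge to $f$ locally uniformly in $U_R$.
\item[(iii)] Let $\alpha_k(r)$ be the $\cM_k$-component, in \eqref{fischer}, of the Taylor term of degree $k$ of $u\mapsto F_1(\by_p+u,r)$. Let $\beta_k(r)$ be the $\cN_k$-component of the corresponding term for $F_2$. Then
$$M_{k,j}=\frac1{j!}\Big(\frac{-1}{2r}\partial_r\Big)^j\alpha_k(r)\Big|_{r=b},\qquad N_{k,j}=\frac1{j!}\Big(\frac{-1}{2r}\partial_r\Big)^j\frac{\beta_k(r)}{r}\Big|_{r=b}.$$
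\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{ext} it is enough to expand $G(u,r)=f(\by_p+u+r\eta)$ on $V_R$. Near the points $(0,r)\in V_R$, write $G(u,r)=\sum_kT_k(r)(u)$ with $T_k(r)\in\cP_k$. Let $h_k(r)$ be the harmonic component of $T_k(r)$, that is, its harmonic representative modulo $\rho^2\cP_{k-2}$. Split it as $h_k=m_k+\ou\,n_{k-1}$, with $m_k\in\cM_k$ and $n_{k-1}\in\cN_{k-1}$ (and $n_{-1}=0$). Then $m_k$ is the $\cM_k$-component of $T_k$ in \eqref{fischer}. In particular $m_k=\alpha_k+\eta\beta_k$.

\emph{Step 1. The functions $T_k$ extend holomorphically to $C_R$, and for each $R_1<R$}
\begin{equation}\label{bound}
|m_k(\zeta)(u)|\le C^{k+1}\rho^k,\qquad \zeta\in\overline{C_{R_1}} .
\end{equation}
Choose $R_2\in(R_1,R)$ with $R_2\ne b$, so that $\partial V_{R_2}$ is smooth. The Cauchy formula for monogenic functions (see \cite{BDS}) writes $G(u,r)$ as an integral over $(u',r')\in\partial V_{R_2}$. Its kernel is a polynomial multiplied by $Q^{-(d+1)/2}$, where
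$$Q=\sum_{l=0}^p(u_l-u_l')^2+(r-r')^2 .$$
Take $u=0$ and $r=\zeta\in\overline{C_{R_1}}$. If $Q\in(-\infty,0]$, then $\zeta=r'+is$ with $s$ real and $|s|\ge|u'|$. By monotonicity this gives $|\zeta^2-b^2|\ge R_2^2$, which is false. By compactness, $Q$ avoids $(-\infty,0]$ for all complex $(u,\zeta)$ in a neighborhood of $\{0\}\times\overline{C_{R_1}}$. With the principal branch, the integral extends $G$ holomorphically to that neighborhood.

Cauchy's inequalities in $u$ give $|T_k(\zeta)(u)|\le C^{k+1}\rho^k$ for real $u$. The extensions for different $R_1$ agree, because each component of $C_{R_1}$ meets $\R$. On $S^{d-1}$, $m_k$ is an orthogonal projection of $T_k$ and a spherical harmonic of degree $k$. So \eqref{bound} follows.

\emph{Step 2. We have}
\begin{equation}\label{hk}
h_{k+1}=m_{k+1}-\frac{\eta u\,m_k'}{d+2k}.
\end{equation}
The equation $D_\eta G=0$ gives $DT_{k+1}+\eta T_k'=0$. We compute modulo $u\cP_{k-1}$. Since $D(\rho^2P)=2uP+\rho^2DP$ and $\rho^2=u\ou$, formula \eqref{euler} gives $DT_{k+1}\equiv(d+2k)n_k$. Since $\eta\ou=u\eta$, we have $\eta T_k'\equiv\eta m_k'$. Both $n_k$ and $\eta m_k'$ lie in $\cN_k$. By \eqref{fischer}, $(d+2k)n_k=-\eta m_k'$. This is \eqref{hk} on the real axis, and hence on $C_R$.

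\emph{Step 3. Let $H_k(u,r)$ be the component of degree $k$ in the expansion of $G(\cdot,r)$ in spherical harmonics on the sphere through $u$. Then $H_k=A_k[h_k]$ on $V_R$.}

The function $H_k$ is an integral of the functions $G(\gamma u,r)$, $\gamma\in O(d)$, against a real weight. So it is harmonic on $V_R$. Near the axis $u=0$ it has the form $\sum_l\rho^{2l}c_l(r)(u)$, where $c_l(r)\in\cP_k$ is harmonic and $c_0=h_k$. With $\nu=d+2k$, Laplace's equation becomes
$$c_l=-\frac{c_{l-1}''}{2l(2l+\nu-2)}.$$
On the other hand, near the axis,
$$A_k[h_k]=\sum_l\frac{(-1)^l\rho^{2l}}{(2l)!}\,h_k^{(2l)}(r)\int t^{2l}d\mu_k .$$
By \eqref{parts}, $\int t^{2l}d\mu_k=\frac{2l-1}{2l+\nu-2}\int t^{2l-2}d\mu_k$. So these coefficients obey the same recursion, with the same first term. Both functions are real analytic and each component of $V_R$ meets the axis. Hence they coincide on $V_R$.

\emph{Step 4. $G=\sum_k\cK_k[m_k]$, with normal convergence in $V_R$.}

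By Steps 2 and 3,
$$H_k=A_k[m_k]+\eta uB_{k-1}[m_{k-1}],$$
where the last term is absent for $k=0$. For fixed $(\rho,r)$, the two terms are restrictions of elements of $\cM_k$ and of $\ou\cN_{k-1}$. They are therefore orthogonal spherical harmonics of degree $k$. Each is bounded by $C(k+1)^d$ times the $L^2$ norm of $H_k$ for the normalized measure on the sphere.

The powers of the spherical Laplacian $\sum_{l<l'}(u_l\partial_{u_{l'}}-u_{l'}\partial_{u_l})^2$, applied to $G$, are locally bounded. So this $L^2$ norm decays faster than any power of $k$, uniformly on compact subsets of $V_R$. We may therefore regroup the terms of $G=\sum_kH_k$, and the claim follows.

\emph{Step 5. Expansion of $m_k$.}

Separating even and odd parts, we can write $m_k(\zeta)=E_k(b^2-\zeta^2)+\zeta O_k(b^2-\zeta^2)$. Here $E_k$ and $O_k$ are holomorphic in the disc of radius $R^2$ about $0$. Their Taylor series give the two-point expansion
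\begin{equation}\label{twopoint}
m_k(\zeta)=\sum_{j=0}^\infty g_j(\zeta)\,(M_{k,j}+\zeta\eta N_{k,j}).
\end{equation}
Since $m_k=\alpha_k+\eta\beta_k$, with $\alpha_k$ even and $\beta_k$ odd, the coefficients are those in (iii). Increasing $R_1$ slightly if necessary, we may assume $R_1\ne b$. Then \eqref{bound} and Cauchy's inequalities on the circle of radius $R_1^2$ give
$$|M_{k,j}(u)|+|N_{k,j}(u)|\le C^{k+1}\rho^kR_1^{-2j}.$$
Insert \eqref{twopoint} in \eqref{K}, and use \eqref{mono}, \eqref{restr} and \eqref{ext}. We obtain (i) and the normal convergence of the inner series, whose sum restricts to $\cK_k[m_k]$. Together with Step 4, this proves \eqref{series}.

On a compact subset of $U_R$, (i) bounds $\sum_{k\le K}\sum_{j>J_K}|f_{k,j}|$ by $C^{K+1}\theta^{J_K}$, for some $\theta<1$. This tends to $0$ if $J_K/K\to\infty$, which proves (ii).

\emph{Step 6. Uniqueness.}

For real $r\in C_R$, the map $G\mapsto m_k(r)$ is continuous under locally uniform convergence of harmonic functions. The Taylor terms in $u$ of $\cK_l[m]$, other than the first term $m(r)$, are left multiples of $\ou$. So the map sends $\cK_l[m]$ to $m(r)$ if $l=k$, and to $0$ otherwise. Thus any expansion \eqref{series} implies \eqref{twopoint} for real $\zeta$ near $\pm b$. This determines the coefficients.
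\end{proof}

\begin{corollary}\label{everywhere}
Let $\Omega$ be speared, for instance a slice domain, and let $f\in\GSM(\Omega)$ and $\by\in\Omega\setminus\R^{p+1}$. Then $f$ is the sum of a normally convergent double series $\sum_{k,j}f_{k,j}$ in a Euclidean neighborhood of $\by$. If $\Omega$ is linked, \eqref{series} holds on $\Omega\cap U_R$ whenever $U_R\subseteq\widetilde\Omega$. In particular, on a p-symmetric slice domain it holds in the largest Cassini body about $[\by]$ contained in the domain.
\end{corollary}
\begin{proof}
By Lemma \ref{local}, $f$ agrees near $\by$ with an element of $\GSR(U_R)$, for some small $R$. If $\Omega$ is linked, $f$ extends to an element of $\GSR(\widetilde\Omega)$, by the proof of Theorem \ref{main}. In both cases we apply Theorem \ref{spherical}.
\end{proof}

\begin{remark}
The right module $\cM_k$ is free of rank $\binom{k+p-1}{k}$, with the classical Fueter polynomials as a basis \cite{BDS}. So \eqref{series} is a series in fixed polynomials with constant Clifford coefficients on the right. Formally, for $p=0$ only $k=0$ occurs and $\mu_0$ has mass $1/2$ at $\pm1$. Then $\Phi_{0,j}=((\bx-y_0)^2+b^2)^j$ and $\Psi_{0,j}=(\bx-y_0)\Phi_{0,j}$, and we recover the series of \cite{St,GP}.
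\end{remark}

\section{Expansions graded by the order of vanishing}

We say that $f$ \emph{vanishes to order $n$} on $[\by]$ if $f(\bx)=O(\operatorname{dist}(\bx,[\by])^n)$. By Theorem \ref{spherical} (i), $f_{k,j}$ vanishes to order $k+j$. It would be natural to sum \eqref{series} according to this order. For $p=0$, the partial sums $\Lambda_nf=\sum_{j\le n}f_{0,j}$ have the two properties in the next theorem. For $p\ge1$ no choice of polynomials achieves this.

\begin{theorem}\label{nogo}
Let $p\ge1$ and $b>0$. There is no sequence of real linear maps $\Lambda_n$, from the germs along $[\by]$ of functions in $\bigcup_R\GSR(U_R)$ to $\GSM(\R^{p+q+1})$, such that:
\begin{itemize}
\item[(a)] $f-\Lambda_nf$ vanishes to order $n+1$ on $[\by]$, and $\Lambda_nf=0$ if $f$ vanishes to order $n+1$;
\item[(b)] for every finite $R$ and every $f\in\GSR(U_R)$, $\Lambda_nf\to f$ locally uniformly in $U_R$.
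\end{itemize}
\end{theorem}

\begin{proof}
Suppose that such maps exist. After a translation and a dilation, $\by_p=0$ and $b=1$. Then $|\bx|^2-1\le\delta^2\le|\bx|^2+1$. Let $\B_s$ denote the ball of radius $s$ about $0$.

By (a) and \eqref{ext}, $\Lambda_nf$ depends only on the Taylor polynomials of degree $n$ of $f(u+r\eta)$ at $(0,\pm1)$. So $\Lambda_n$ is continuous on the Fr\'echet space $\GSR(U_R)$. By (b) and the Banach--Steinhaus theorem, for each compact $E\subset U_R$,
\begin{equation}\label{BS}
\sup_E|\Lambda_nf|\le C_{E,R}\sup_{U_R}|f|\qquad\text{for all }n.
\end{equation}

\emph{Step 1. Two functions with the same jet.} We have $\B_{\sqrt3}\subset U_2$. From $\delta^4=(\rho^2+1)^2+r^4+2r^2(\rho^2-1)$ we see that $\rho\le\sqrt3$ on $\overline{V_2}$, with equality only at $r=0$. Therefore, for a sufficiently large $L>3$,
$$\kappa:=\max_{\overline{V_2}}\ \rho\,\Big(\frac{L-1}{L-r}\Big)^2<\sqrt3 .$$
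Indeed, the second factor is less than $1$ for $r\le1/2$. For $r\ge1/2$, $\rho$ is bounded away from $\sqrt3$ and the second factor tends uniformly to $1$ as $L\to\infty$.

Since $p\ge1$, the polynomial $M_n(u)=(u_0+e_1u_1)^n$ is defined and belongs to $\cM_n$. Put
$$G_n(u,r)=(L-1)^{2n+d}\,\frac{L-r-\eta u}{((L-r)^2+\rho^2)^{n+(d+1)/2}}\,M_n(u).$$
Substitution in \eqref{vekua} shows that $D_\eta G_n=0$ on $V_2$. Also $|G_n|\le C\kappa^n$ there. Up to terms of order $n+1$, $G_n$ equals $M_n$ at $(0,1)$ and $\tau_nM_n$ at $(0,-1)$, where $\tau_n=\big(\frac{L-1}{L+1}\big)^{2n+d}\in(0,1)$.

Let $\ell_n$ be the affine function with $\ell_n(1)=1$ and $\ell_n(-1)=\tau_n$. Then
$$\cK_n[\ell_nM_n]=\Big(\ell_n(r)-\frac{\ell_n'\,\eta u}{d+2n}\Big)M_n(u)$$
has the same Taylor polynomials of degree $n$ as $G_n$ at both points. Let $f_n$ and $P_n$ be the extensions \eqref{ext} of $G_n$ and $\cK_n[\ell_nM_n]$. By (a), $\Lambda_nf_n=\Lambda_nP_n$. Denote this entire function by $w_n$.

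For $T>1$ we have $\overline{\B_{4T}}\subset U_{5T}\subset\B_{6T}$. Applying \eqref{BS} to $f_n$ and to $P_n$, we get
\begin{equation}\label{twobounds}
\sup_{\B_s}|w_n|\le C_s\kappa^n\quad(s<\sqrt3),\qquad \sup_{\B_{4T}}|w_n|\le C_T(6T)^n\quad(T>1).
\end{equation}

\emph{Step 2. An estimate for harmonic functions.} Let $h(u,r)$ be real and harmonic, with $|h|\le1$ on the ball of radius $s$ in $\R^{d+1}$. Its homogeneous part of degree $l$ is bounded by $C(l+1)^{d+1}s^{-l}$ on the unit sphere. On the plane $u=u_0$, this part has the form $\sum_{j=0}^lc_j(u_0+ir)^j(u_0-ir)^{l-j}$. The $c_j$ are Fourier coefficients on the unit circle, so they obey the same bound.

Hence $h(u_0,r)$ extends holomorphically to $\{|u_0|+|r|<s\}\subset\C^2$. For $\lambda<1$ it is bounded on $\{|u_0|+|r|\le\lambda s\}$ by a constant $C_\lambda$ depending only on $\lambda$ and $d$. Cauchy's inequality gives
\begin{equation}\label{lie}
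\frac1{n!}\,|\partial_{u_0}^nh(0,\zeta)|\le C_\lambda(\lambda s-|\zeta|)^{-n},\qquad\zeta\in\C,\ |\zeta|<\lambda s .
\end{equation}

\emph{Step 3. The contradiction.} Let $h$ be the scalar part of $w_n(u+r\eta)$, and let $\varphi_n(\zeta)=\partial_{u_0}^nh(0,\zeta)/n!$. This is an entire function, and $\varphi_n(1)=1$ by (a).

Choose $s<\sqrt3$, $\lambda<1$ and $0<\varepsilon<1$ with $\lambda s-\varepsilon>\kappa$, and put $\theta=\kappa/(\lambda s-\varepsilon)<1$. By \eqref{twobounds} and \eqref{lie}, $|\varphi_n|\le C\theta^n$ on $|\zeta|=\varepsilon$. With $s=4T$ and $\lambda=1/2$, the same estimates give $|\varphi_n|\le C_T6^n$ on $|\zeta|=T$. By Hadamard's three circles theorem,
$$1\le(C\theta^n)^{1-a}(C_T6^n)^{a},\qquad a=\frac{\log(1/\varepsilon)}{\log(T/\varepsilon)} .$$
Letting $n\to\infty$, we find $1\le\theta^{1-a}6^a$. This is false for large $T$, since $a\to0$.
\end{proof}

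\begin{remark}
By Theorem \ref{spherical} (i) and (iii), the maps $\Lambda_nf=\sum_{k+j\le n}f_{k,j}$ satisfy (a). So they do not satisfy (b), and the double series $\sum_{k,j}f_{k,j}$ cannot always converge normally in the whole of $U_R$. Thus the order of summation in \eqref{series} is essential. We have not determined the exact region in which the double series converges absolutely.
\end{remark}

\end{document}
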